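\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}[THM]{Example}
\theoremstyle{remark}
\newtheorem{REM}[THM]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
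\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Ramsey Property for Echeloned Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gheysens, Pavlica, Pech, Pech, and Schneider proved that finite ordered echeloned spaces form a Ramsey class. We derive their theorem directly from the classical finite Ramsey theorem, by coding points as unions of intervals. No result from structural Ramsey theory or topological dynamics is needed. The proof shows in addition that the Ramsey witness can always be taken to be a Hamming cube with its lexicographic order.

We also give a short proof of their theorem that $\Sym(\NN)$ is a topological subgroup of the automorphism group of the Fra\"\i ss\'e limit of finite echeloned spaces.
\end{abstract}

\maketitle

An echeloned space records which of two pairs of points is the closer one, and nothing else. These structures were studied by Gheysens, Pavlica, Pech, Pech, and Schneider \cite{GPPPS}. An equivalent notion appears in the work of Keller and Petrov \cite{KP} under the name of ordinal spaces.

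The central result of \cite{GPPPS} is the Ramsey property of finite ordered echeloned spaces \cite[Theorem~4.6]{GPPPS}. Its proof, the only one known to us, presents the automorphism group of the ordered Fra\"\i ss\'e limit as an extension of topological groups. The quotient is $\Aut(\QQ,<)$, and the kernel is the automorphism group of an ordered edge-coloured graph. Both are extremely amenable, and the Kechris--Pestov--Todor\v cevi\'c correspondence \cite{KPT} is used once in each direction.

The combinatorial content of that proof lies in the Ramsey theorem for ordered edge-coloured graphs, which is quoted from \cite{HN} and goes back to Ne\v set\v ril and R\"odl \cite{NR77} and to Abramson and Harrington \cite{AH}. This is a substantial theorem in its own right. It is usually proved by the partite construction \cite{NR89} or by means of the Graham--Rothschild theorem (see \cite[Theorem~12.13]{Pro} for graphs, and \cite[Section~2.3]{HK} for a survey of the known proofs). The proof below dispenses with this theorem as well as with the dynamics. It quotes only Ramsey's theorem for finite sets.

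Several of its ingredients are classical. Representing vertices by sets, with separate room for the intersection of each pair, goes back to Szpilrajn-Marczewski \cite{SM}. Ne\v set\v ril and R\"odl \cite{NR75} used order types of finite sets to obtain partition theorems for graphs. From the partite construction we borrow the plan of first making a colouring depend only on a projection to an index set, and then applying Ramsey's theorem to that set. Our contribution is a coding whose order type is compatible with passing to subspaces. It allows this plan to be carried out without amalgamation and without the Hales--Jewett theorem.

Section~\ref{sec_spaces} fixes the notation and introduces Hamming cubes as ordered echeloned spaces.

Section~\ref{sec_Ramsey} contains the coding (see Lemma~\ref{lem_code}) and the proof of the Ramsey property (see Theorem~\ref{thm_main}).

Section~\ref{sec_univ} is independent of Section~\ref{sec_Ramsey}. There we reprove \cite[Theorem~5.1]{GPPPS}, on embedding the full symmetric group (see Theorem~\ref{thm_univ}).

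We write $[n]\coloneqq\{1,\dots,n\}$. A \emph{chain} is a linearly ordered set, and \emph{increasing} always means strictly increasing.

\section{Echeloned spaces}\label{sec_spaces}

\begin{DEF}[\cite{GPPPS}]
An \emph{echeloned space} $\bX$ consists of a non-empty set $X$ and a total preorder $\leq_\bX$ on $X^2$, its \emph{echelon}, such that the diagonal of $X^2$ is the least equivalence class and $(x,y)$ is always equivalent to $(y,x)$. The space is \emph{ordered} if $X$ also carries a linear order $\prec$. An \emph{embedding} is an injective map that preserves and reflects the echelon and, if present, the linear order.
\end{DEF}

Let $E^+(\bX)$ be the chain of all equivalence classes other than the diagonal. For $x\neq y$ let $\eta(x,y)\in E^+(\bX)$ be the class of $(x,y)$. To a finite ordered echeloned space $\bX$ we attach the ordinal sum
\[
\bX^\ast\coloneqq (X,\prec)\oplus E^+(\bX),
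\]
which lists first the points and then the classes. If $\bY$ is a subspace of $\bX$, then we identify each class of $\bY$ with the class of $\bX$ containing it, so that $\bY^\ast$ is a subchain of $\bX^\ast$.

A symmetric function $d\colon X^2\to[0,\infty)$ that vanishes exactly on the diagonal \emph{induces} an echelon, in which pairs are compared by their values under $d$.

\begin{EX}\label{ex_cube}
Let $\Omega$ be a finite chain. The \emph{Hamming cube} $\bQ(\Omega)$ is the ordered echeloned space whose points are the subsets of $\Omega$, whose echelon is induced by the metric $|S\mathbin{\triangle}S'|$, and whose order is the lexicographic one: for $S\neq S'$,
\[
S\prec S'\quad:\Longleftrightarrow\quad \min(S\mathbin{\triangle}S')\in S.
\]
In particular, $\min S<\min S'$ implies $S\prec S'$. If $H$ is a subchain of $\Omega$, then $\bQ(H)$ is a subspace of $\bQ(\Omega)$.
\end{EX}

\section{The Ramsey property}\label{sec_Ramsey}

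A \emph{copy} of $\bA$ in $\bC$ is a subspace of $\bC$ isomorphic to $\bA$. We write $\bC\to(\bB)^\bA_k$ if, for every colouring of the copies of $\bA$ in $\bC$ with $k$ colours, there is a copy of $\bB$ in $\bC$ in which all copies of $\bA$ have the same colour. A class is \emph{Ramsey} if it contains such a $\bC$ for any two of its members $\bA,\bB$ and any $k\geq1$.

\begin{THM}\label{thm_main}
Let $\bA$ and $\bB$ be finite ordered echeloned spaces, and let $k\geq1$. Then $\bQ([N])\to(\bB)^\bA_k$ for some $N$. In particular, finite ordered echeloned spaces form a Ramsey class.
\end{THM}

We use Ramsey's theorem in the following form, obtained by applying the usual one to the cardinalities $1,\dots,m$ in turn.

\begin{THM}[Ramsey \cite{Ram}]\label{thm_Ramsey}
For all $m,k\geq1$ there is an $N$ with the following property. Whenever the subsets of $[N]$ of size at most $m$ are coloured with $k$ colours, there is an $m$-element set $H\subseteq[N]$ such that subsets of $H$ of equal size have equal colour.
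\end{THM}

Call two families $\calS$ and $\calS'$ of subsets of a finite chain \emph{similar} if there is an increasing bijection $\phi\colon\bigcup\calS\to\bigcup\calS'$ with $\calS'=\{\phi[S]\mid S\in\calS\}$. The next lemma is a standard reformulation of Ramsey's theorem.

\begin{LEM}\label{lem_similar}
For all $m,k\geq1$ there is an $N$ with the following property. For every colouring $\chi$ of the families of subsets of $[N]$ with $k$ colours, there is an $m$-element set $H\subseteq[N]$ such that similar families of subsets of $H$ have equal colour.
\end{LEM}

\begin{proof}
For $W\subseteq[N]$ of size $\ell\leq m$, let $\iota_W\colon[\ell]\to W$ be the increasing bijection. Colour $W$ by the function
\[
\calT\mapsto\chi\bigl(\{\iota_W[T]\mid T\in\calT\}\bigr),
\]
where $\calT$ ranges over the families of subsets of $[\ell]$. The number of such functions is bounded in terms of $m$ and $k$, so for suitable $N$ Theorem~\ref{thm_Ramsey} provides a set $H$. Two similar families of subsets of $H$, with unions $W$ and $W'$, are the images of one and the same $\calT$ under $\iota_W$ and $\iota_{W'}$. As $W$ and $W'$ have equal colour, so do the two families.
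\end{proof}

We come to the coding. Fix $n\geq1$ and put
\[
\Omega_n\coloneqq\bigl\{(\{i,j\},t)\bigm| i,j\in[n],\ t\in[2n]\bigr\},
\]
where $i=j$ is allowed. Order the elements $(e,t)$ of $\Omega_n$ lexicographically by $(\min e,\max e,t)$. Thus $\Omega_n$ is a succession of \emph{blocks} $\{e\}\times[2n]$, and we refer to each block by its index $e$.

A \emph{labelling} of a finite ordered echeloned space $\bX$ is an increasing map $\lambda\colon\bX^\ast\to[n]$. Note that it is determined by its image. The \emph{code} of a point $x\in X$ is the set
\begin{equation}\label{eq_code}
S_\lambda(x)\coloneqq\bigl\{\bigl(\{i,\lambda(x)\},\,t+s_\lambda(x,i)\bigr)\bigm| i,t\in[n]\bigr\}\subseteq\Omega_n,
\end{equation}
where
\[
s_\lambda(x,i)\coloneqq
\begin{cases}
\lambda(\eta(x,y))&\text{if $i=\lambda(y)$ for a point $y\in X$ with $y\prec x$,}\\
0&\text{otherwise.}
\end{cases}
\]
In words, $x$ occupies an interval of length $n$ in every block whose index contains $\lambda(x)$. Two points share one block, and there the interval of the later point is shifted by the label of their class.

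\begin{LEM}\label{lem_code}
Let $\lambda$ be a labelling of $\bX$.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{it_emb} The map $S_\lambda\colon\bX\to\bQ(\Omega_n)$ is an embedding.
\item\label{it_res} If $\bY$ is a subspace of $\bX$ and $\mu$ is the restriction of $\lambda$ to $\bY^\ast$, then the families $S_\mu[Y]$ and $S_\lambda[Y]$ are similar.
\end{enumerate}
\end{LEM}

\begin{proof}
\textbf{About \ref{it_emb}:} Let $y\prec x$. The least elements of $S_\lambda(y)$ and $S_\lambda(x)$ lie in the blocks $\{1,\lambda(y)\}$ and $\{1,\lambda(x)\}$, respectively. Hence $S_\lambda(y)\prec S_\lambda(x)$.

Both codes have $n^2$ elements, and the only block that meets both is $\{\lambda(y),\lambda(x)\}$. There they occupy the intervals $\{1,\dots,n\}$ and $\{d+1,\dots,d+n\}$, where $d=\lambda(\eta(x,y))\in[n]$. So they have $n-d$ elements in common, and
\[
|S_\lambda(x)\mathbin{\triangle}S_\lambda(y)|=2\bigl(n^2-n+\lambda(\eta(x,y))\bigr).
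\]
This is a positive, increasing function of $\eta(x,y)$. Therefore $S_\lambda$ preserves and reflects the echelon.

\textbf{About \ref{it_res}:} Call the block $\{\lambda(y),\lambda(x)\}$ \emph{exceptional} if $x\in Y$, $y\in X\setminus Y$, and $y\prec x$. By \eqref{eq_code}, the $\mu$-code and the $\lambda$-code of a point of $Y$ agree outside the exceptional blocks. In an exceptional block $\{\lambda(y),\lambda(x)\}$, the only point of $Y$ whose codes appear is $x$, and the interval of $S_\lambda(x)$ is that of $S_\mu(x)$ shifted by $\lambda(\eta(x,y))$.

Define $\phi$ on $\bigcup S_\mu[Y]$ as this shift in each exceptional block, and as the identity in all other blocks. Then $\phi$ keeps every element in its block and is increasing within each block, so it is increasing. Moreover, $\phi[S_\mu(x)]=S_\lambda(x)$ for every $x\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
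Put $a\coloneqq|\bA^\ast|$ and $b\coloneqq|\bB^\ast|$. By Ramsey's theorem, choose $n$ such that every $k$-colouring of the $a$-element subsets of $[n]$ is constant on the $a$-element subsets of some $b$-element set. Then choose $N$ by Lemma~\ref{lem_similar} for $m=|\Omega_n|$ and $k$.

Let $\chi$ be a $k$-colouring of the copies of $\bA$ in $\bQ([N])$, and extend it arbitrarily to all families of subsets of $[N]$. Take $H$ as in Lemma~\ref{lem_similar}, and identify the chain $\Omega_n$ with $H$. Now $\bQ(\Omega_n)$ is a subspace of $\bQ([N])$ in which similar families have equal colour.

For each $a$-element set $P\subseteq[n]$, let $\lambda_P$ be the labelling of $\bA$ with image $P$, and give $P$ the colour $\chi(S_{\lambda_P}[A])$. By the choice of $n$, there is a $b$-element set $R\subseteq[n]$ all of whose $a$-element subsets have the same colour $c$. Let $\lambda$ be the labelling of $\bB$ with image $R$.

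By Lemma~\ref{lem_code}\ref{it_emb}, $S_\lambda[B]$ is a copy of $\bB$, and every copy of $\bA$ in it has the form $S_\lambda[Y]$ for a copy $\bY$ of $\bA$ in $\bB$. Given such a $\bY$, let $\mu$ be the restriction of $\lambda$ to $\bY^\ast$, and let $P\subseteq R$ be the image of $\mu$. The isomorphism $\bA\cong\bY$ carries $\lambda_P$ to a labelling of $\bY$ with image $P$, that is, to $\mu$. Hence $S_\mu[Y]=S_{\lambda_P}[A]$, and Lemma~\ref{lem_code}\ref{it_res} gives
\[
\chi(S_\lambda[Y])=\chi(S_\mu[Y])=\chi(S_{\lambda_P}[A])=c.\qedhere
\]
\end{proof}

\begin{REM}
In \cite[Theorem~4.6]{GPPPS} the result is phrased as the Ramsey property of the Fra\"\i ss\'e limit of finite ordered echeloned spaces. By definition, this is the last assertion of Theorem~\ref{thm_main}. The extreme amenability of the automorphism group of that limit is now a consequence, by \cite{KPT}.
\end{REM}

\begin{REM}
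The same argument proves the Ramsey theorem for finite ordered complete graphs with edge colours in $[r]$. Label only the vertices, take $n\geq r$, and use the colour of $\{x,y\}$ as the shift in place of $\lambda(\eta(x,y))$. The witness is the lexicographically ordered power set of $[N]$, where the edge $\{S,S'\}$ has colour $n-|S\cap S'|$ if this number lies in $[r]$, and colour $1$ otherwise.
\end{REM}

\section{Universality of \texorpdfstring{$\Aut(\bF)$}{Aut(F)}}\label{sec_univ}

In this section spaces are unordered. A countable echeloned space is \emph{universal} if every finite echeloned space embeds into it, and \emph{homogeneous} if every isomorphism between finite subspaces extends to an automorphism. By Fra\"\i ss\'e's theorem (see \cite[Section~7.1]{Hod}), any two countable spaces with both properties are isomorphic.

\begin{THM}[{\cite[Theorem~5.1]{GPPPS}}]\label{thm_univ}
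There is a countable universal homogeneous echeloned space $\bF$, and $\Sym(\NN)$ embeds into $\Aut(\bF)$ as a topological group, where both groups carry the topology of pointwise convergence.
\end{THM}

The proof in \cite{GPPPS} constructs a Kat\v etov functor, in the sense of \cite{KM}, on finite echeloned spaces. If one keeps numerical values for the pairs and passes to the echelon only at the end, then the original tower argument of Kat\v etov and Uspenskij \cite{Kat,Usp} suffices.

\begin{proof}
We build countable sets $F_0\subseteq F_1\subseteq\cdots$ and a symmetric function $d$ that vanishes exactly on the diagonal. Let $F_0\coloneqq\NN$, with $d=1$ on pairs of distinct points. To obtain $F_{m+1}$, add a new point $z_{m,p}$ for every function $p$ from a finite subset of $F_m$ to the set $\QQ^+$ of positive rationals. Put $d(z_{m,p},x)\coloneqq p(x)$ for $x\in\dom p$, and let $d=1$ on all remaining new pairs of distinct points. Let $\bF$ be the echeloned space induced by $d$ on $F\coloneqq\bigcup_m F_m$.

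Let $\bX$ be a finite echeloned space, let $\bY$ be a subspace with $X\setminus Y=\{x\}$, and let $f\colon\bY\to\bF$ be an embedding, say with image in $F_m$. Since $\QQ^+$ is dense and has no endpoints, the increasing map $\eta(y,y')\mapsto d(f(y),f(y'))$ on $E^+(\bY)$ extends to an increasing map $\delta\colon E^+(\bX)\to\QQ^+$. Define $p(f(y))\coloneqq\delta(\eta(x,y))$ for $y\in Y$. Then $x\mapsto z_{m,p}$ extends $f$ to an embedding of $\bX$. Consequently, $\bF$ is universal by induction, and homogeneous by back-and-forth.

Extend each $g\in\Sym(\NN)$ to $F$ recursively by $g(z_{m,p})\coloneqq z_{m,\,p\circ g^{-1}}$. By induction on $m$, this defines an action of $\Sym(\NN)$ on $F_m$ that preserves $d$. We obtain a homomorphism $\Sym(\NN)\to\Aut(\bF)$. Put $\supp(x)\coloneqq\{x\}$ for $x\in\NN$, and $\supp(z_{m,p})\coloneqq\bigcup_{x\in\dom p}\supp(x)$. Again by induction, every $z\in F$ is fixed by all $g$ that fix the finite set $\supp(z)$ pointwise. Hence the homomorphism is continuous. Restriction to $\NN$ is a continuous inverse on its image.
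\end{proof}

\end{document}
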